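\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\clt}{\mathbf{CL13}}
\newcommand{\clp}{\mathbf{CL13}^{+}}
\newcommand{\tgc}{\curlywedge}
\newcommand{\tgd}{\curlyvee}
\newcommand{\sqc}{\bigtriangleup}
\newcommand{\sqd}{\bigtriangledown}
\newcommand{\rec}[1]{{!_{#1}}}
\newcommand{\corec}[1]{{?_{#1}}}
\newcommand{\elz}[1]{\|#1\|}
\newcommand{\Store}{\mathit{Store}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\Less}{\mathit{Less}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Succ}{\mathit{Succ}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{A maximal axiomatizable fragment of computability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
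\maketitle

\begin{abstract}
Japaridze's system $\clt$ axiomatizes propositional computability logic with parallel, toggling, sequential and choice connectives. We extend his soundness and completeness theorem to a first-order language that also has choice quantifiers, blind quantifiers and sequential recurrences, nested without restriction. The complexity of the refuting interpretations is lowered from $\Delta_3$ to Boolean combinations of $\Sigma_2$ predicates, and no fixed bound on the number of those predicates suffices. We then show that the language is maximal: adding any other sort of quantifiers or recurrences from Japaridze's list yields a set of valid formulas that is not recursively enumerable. This happens even at the propositional level, once both sequential and toggling recurrences are present.
\end{abstract}

\noindent{\em MSC}: primary: 03B47; secondary: 03D35; 03F50; 03B70; 91A05

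\noindent{\em Keywords}: Computability logic; Game semantics; Recurrences; Cyclic proofs; Non-axiomatizability

\section{Introduction}

In {\em computability logic} (CoL) \cite{Jap03,Japfin}, a formula denotes a game between a machine and its environment. It is valid if, under every interpretation, some algorithm wins that game. Apart from negation and the logical constants, the operators listed in \cite{Japtog} come in the following dual pairs:
\begin{itemize}
\item {\em connectives}: parallel, toggling, sequential and choice;
\item {\em quantifiers}: parallel, toggling, sequential, choice and blind;
\item {\em recurrences}: parallel, toggling, sequential, branching and toggling-branching.
\end{itemize}
The basic question about a selection of these operators is whether its valid formulas can be axiomatized.

The main theorem of \cite{Japtog} answers this question for the connectives. The system $\clt$ is sound and complete, its proofs yield winning strategies, and its non-theorems are refuted by interpretations built from $\Delta_3$ predicates. The closest other results are the following (see the survey \cite{survey}). The system {\bf CL4} \cite{Japtcs2} has choice and blind quantifiers, but only parallel and choice connectives. Sequential connectives are axiomatized in \cite{Japseq}, where a first-order extension is also outlined. Neither paper treats toggling connectives, and none of these systems has a recurrence. The system {\bf CL15} \cite{taming} has branching recurrences, but no quantifiers and only parallel connectives.

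This paper improves the theorem of \cite{Japtog} in three ways.
\begin{enumerate}
\item We axiomatize all four sorts of connectives together with choice quantifiers, blind quantifiers and sequential recurrences (Theorem \ref{main}). Without blind quantifiers the logic is decidable.
\item We replace $\Delta_3$ by the smaller class of Boolean combinations of $\Sigma_2$ predicates. No bounded level of this class is enough, even for $\clt$ (Theorem \ref{sharp}).
\item We show that none of the seven remaining pairs of operators can be added, since each destroys recursive enumerability (Theorem \ref{max}). We know of no earlier proof that propositional CoL is not axiomatizable.
\end{enumerate}
The problem, posed in \cite{survey}, of adding choice connectives to {\bf CL15} is not settled by these results.

Several of our tools are borrowed. Elementarization, the matching of general atoms, their replacement by ``molecules'' and the diagonal construction of interpretations are Japaridze's \cite{Japtocl2,Japtcs2,Japtog}. His proofs for those systems use rules that simplify the formula, which a recurrence does not permit. We use instead the latest appearance record \cite{GH} and the decomposition of a play into first cycles \cite{EM,AR}. The proof of Theorem \ref{sharp} uses a counting argument familiar from the theory of bounded queries \cite{BGGO}. The lower bounds simulate counter machines \cite{Minsky}, as was done for linear logic in \cite{LMSS}. Here, however, validity corresponds to {\em non}-halting.

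\section{A brief review of the operations}

We use the semantics of \cite{Japfin,Japtog}, with simpler typography for some operators. The universe is $\mathbb N=\{1,2,\ldots\}$, and its elements serve as constants. The machine is $\top$ and the environment is $\bot$. A run is {\em $\wp$-illegal} if player $\wp$ made its first illegal move, and such a run is lost by $\wp$. Negation exchanges the roles of the players. Conjunctions, universal quantifiers and recurrences are said to be {\bf owned} by $\bot$, and their duals by $\top$.

\begin{description}
\item[Parallel $\wedge,\vee$.] The components are played side by side. $\top$ must win all of them, or one of them, respectively.
\item[Choice $\sqcap,\sqcup$.] The owner chooses a component, and the play continues in it. An owner who never chooses loses.
\item[Toggling $\tgc,\tgd$.] The components are played side by side, and the owner may make {\em switch} moves, each naming a component. The {\em active} component is the one named last, initially the first. An owner who switches infinitely often loses. Otherwise the finally active component determines the winner. Moves in inactive components are legal.
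\item[Sequential $\sqc,\sqd$.] The same, except that a switch must name the component following the active one.
\end{description}
The quantifiers of these four sorts are the corresponding infinite combinations of $A(1),A(2),\ldots$, written ${\sqcap}x$, ${\sqd}x$ and so on. The parallel, toggling and sequential recurrences $\rec pA$, $\rec tA$, $\rec sA$ are infinite conjunctions of copies of $A$. Their duals are $\corec pA$, $\corec tA$, $\corec sA$. In the branching corecurrence $\corec bA$, player $\top$ may split any thread of $A$ into two and must win in some thread; a move addressed to a thread is made in all its descendants. In the toggling-branching version $\corec{tb}A$, it must also select that thread by finitely many switches. Finally, the blind quantifiers add no moves: $\top$ wins a run of $\forall xA(x)$, or of $\exists xA(x)$, iff it wins that run in every, or in some, $A(c)$.

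A run $\Omega$ is a {\em $\wp$-delay} of $\Upsilon$ if each player makes the same sequence of moves in both, and every move of $\wp$ that follows a given move of the adversary in $\Upsilon$ also follows it in $\Omega$. All our games are {\em static}. We use the following two properties, of which the first is part of the definition and the second is \cite[Lemma 4.7]{Jap03}.

\begin{lemma}\label{static}
Let $A$ be a constant static game and $\Omega$ a $\wp$-delay of $\Upsilon$. If $\Upsilon$ is a $\wp$-won run of $A$, so is $\Omega$. If $\Omega$ is a $\wp$-illegal run of $A$, so is $\Upsilon$.
\end{lemma}

A game may depend on a valuation of the variables, which the machine can read. It is {\em finitary} if it depends on finitely many variables, and {\em computable} if one machine wins it on all valuations. An HPM is a machine whose adversary may move at any time. An EPM is one whose adversary may move only when granted permission, which must happen infinitely often. The two models compute the same static games \cite{Japfin}. An EPM in the role of $\bot$ can be played against an HPM by running one step of the HPM at each permission. The resulting run is one that the HPM generates \cite[Lemma 20.4]{Jap03}.

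\section{Logic $\clp$}

Terms are variables and constants. There are infinitely many {\bf elementary} letters $p,q,\ldots$ and {\bf general} letters $P,Q,\ldots$ of each arity, and there is no equality. {\bf $\clp$-formulas} are built from literals, $\top$ and $\bot$ by
\[\wedge,\ \vee,\ \tgc,\ \tgd,\ \sqc,\ \sqd,\ \sqcap,\ \sqcup,\qquad {\sqcap}x,\ {\sqcup}x,\ \forall x,\ \exists x,\qquad \rec s,\ \corec s .\]
Connectives have any arity $\geq2$. Bound variables are always assumed renamed apart from each other and from free variables. A variable bound by $\forall$ or $\exists$ is {\bf blind}. The $\clt$-formulas are those with only nullary letters and no quantifiers or recurrences.

An {\bf interpretation} $^*$ for $F$ sends each $n$-ary letter to a static game with $n$ argument places. For an elementary letter this must be a predicate, that is, a game without moves. The usual admissibility conditions apply. The games may depend on further variables, but not on those of $F$. If a blind variable occurs in $F$ as the $i$th argument of $P$, then the legal runs of $P^*$ do not depend on the $i$th argument. $F$ is {\bf valid} if every $F^*$ is computable, and {\bf uniformly valid} if one machine computes every $F^*$.

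Fix a $\clp$-formula $F$. Its {\bf nodes} are the occurrences of its subformulas, with the root at the top and the literals as leaves. Toggling and recurrence nodes are {\bf repeatable}. The {\bf base terms} are the constants and free variables of $F$. We also fix as many new variables, called {\bf parameters}, as there are choice quantifier nodes.

\begin{definition}
A {\bf state} consists of the following data.
\begin{itemize}
\item {\bf Marks}. Each toggling or sequential connective node has one marked child. Each choice connective node has at most one. Each choice quantifier node is unmarked, or marked with a base term or a parameter.
\item {\bf Statuses}. Each general literal node is {\em free}, or {\em spent}, or {\em matched} with exactly one other such node.
\item The {\bf record}, which is a linear ordering of the repeatable nodes.
\end{itemize}
In the {\bf initial} state, choice nodes are unmarked, the other marks are on first children, all general literals are free, and the record is in the order of occurrence in $F$.
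\end{definition}

We use the following terminology for a state.
\begin{itemize}
\item The root is {\bf active}. So is the marked child of an active node. So is every child of an active node that is parallel, blind, a recurrence, or a marked choice quantifier.
\item A term is {\bf in use} if it is a base term or a mark.
\item The {\bf arguments} of an active literal are its terms, with each variable bound by a choice quantifier replaced by that quantifier's mark.
\item Active literals $P(\vec t\,)$ and $\neg P(\vec s\,)$, written with their arguments, are {\bf compatible} if for each $i$ either $t_i$ and $s_i$ are the same term or one of them is blind.
\end{itemize}

\begin{definition}
A {\bf step} changes a state in one of the following ways, always at active nodes.
\begin{enumerate}
\item[(a)] At an unmarked choice connective, mark a child.
\item[(b)] Mark an unmarked choice quantifier with the first parameter not in use. If $\top$ owns the node, any term in use may be taken instead.
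\item[(c)] At a toggling connective, move the mark to any child, possibly the same one. At a sequential connective, move it to the next child.
\item[(d)] {\bf Restart} a recurrence node $v$. All marks and statuses below $v$ become as in the initial state. Every literal elsewhere that was matched with a literal below $v$ becomes spent.
\item[(e)] Match two compatible free literals.
\end{enumerate}
A step at a repeatable node also brings that node to the front of the record. Steps (a)--(d) belong to the owner of the node, and steps (e) belong to $\top$. Accordingly we speak of $\top$-steps and $\bot$-steps.
\end{definition}

Let $C$ be a state and $S$ a set of repeatable nodes, thought of as those switched infinitely often. A node is {\bf $S$-visible} if it is active and has no proper ancestor in $S$. The {\bf elementarization} $\elz C_S$ is the classical formula obtained by translating $F$ from the root down, as follows.
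\begin{itemize}
\item A node in $S$, or an unmarked choice node, becomes $\top$ if $\bot$ owns it and $\bot$ if $\top$ owns it.
\item Any other toggling, sequential, choice or recurrence node becomes the translation of its active child.
\item Parallel connectives, blind quantifiers, $\top$ and $\bot$ are kept, and elementary literals are written with their arguments.
\item An unmatched general literal becomes $\bot$. A matched one keeps its sign and arguments, and its letter is replaced by a new elementary letter reserved for that pair of nodes.
\end{itemize}
Base terms and parameters are read in $\elz C_S$ as uninterpreted individual constants.

A {\bf history} $H$ is a finite sequence of steps that leads from the initial state $C_0$ through states $C_1,\ldots,C_n$, where $C_0,\ldots,C_{n-1}$ are distinct. It is {\bf closed} if $C_n=C_j$ for some $j<n$, and then the steps after $C_j$ form its {\bf loop}. Otherwise it is {\bf open}. The {\bf outcome} of $H$ is $\elz{C_n}_S$, where $S$ is the set of repeatable nodes at which the loop has steps ($S=\emptyset$ if $H$ is open). $H$ is {\bf stable} if its outcome is classically valid. We write $H\alpha$ for $H$ extended by the step $\alpha$.

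\begin{definition}
The system $\clp$ derives histories by the following three rules.
\begin{description}
\item[(Act):] From $H\alpha$ infer $H$, where $H$ is open and $\alpha$ is a $\top$-step.
\item[(Wait):] From all $H\alpha$ with $\alpha$ a $\bot$-step infer $H$, where $H$ is open and stable.
\item[(Loop):] Infer $H$ from no premises, where $H$ is closed and stable, and its loop contains a $\bot$-step.
\end{description}
A {\bf proof} of $F$ is a finite derivation tree of the empty history of $F$.
\end{definition}

\begin{example}
To prove $\corec s\neg P\vee\rec sP$, read the rules bottom-up. By (Act), match the two literals. The outcome is now $\neg p\vee p$, so (Wait) applies. Its only premise restarts $\rec s$, leaving $\neg P$ spent. By (Act), restart $\corec s$. This restores the initial state, record included. The outcome is $\bot\vee\top$, so (Loop) applies.
\end{example}

Our main theorem follows. Its two directions are proven in Sections \ref{ssound} and \ref{scomp}. Let $\mathcal B(\Sigma_2)$ be the class of Boolean combinations of finitary $\Sigma_2$ predicates, a proper subclass of $\Delta_3$.

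\begin{theorem}\label{main}
A $\clp$-formula $F$ is provable iff it is valid. Moreover:

a) From a proof of $F$ one can effectively obtain an EPM that computes $F^*$ for every interpretation $^*$.

b) If $F$ is unprovable, then $F^*$ is incomputable for some $^*$ that sends elementary letters to $\mathcal B(\Sigma_2)$ predicates, and general letters to games $(A^1_1\sqcup\ldots\sqcup A^1_m)\sqcap\ldots\sqcap(A^m_1\sqcup\ldots\sqcup A^m_m)$ with all $A^a_b$ in $\mathcal B(\Sigma_2)$.
\end{theorem}

A formula has finitely many histories, and they can be listed effectively. Stability is recursively enumerable, and without blind quantifiers it is decidable. Hence we have:

\begin{fact}
Validity and uniform validity coincide for $\clp$-formulas, and $\clp$ is a conservative extension of $\clt$. It is recursively enumerable, and its $\forall,\exists$-free fragment is decidable.
\end{fact}

The next two theorems show that Theorem \ref{main} is tight. They are proven in Appendix \ref{app} and Section \ref{smax}, respectively.

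\begin{theorem}\label{sharp}
For every $n\geq1$ there is an invalid $\clt$-formula without general atoms that is computable whenever each atom is interpreted as a Boolean combination of at most $n$ finitary $\Sigma_2$ predicates.
\end{theorem}

\begin{theorem}\label{max}
Both validity and uniform validity are $\Pi_1$-hard, and thus not recursively enumerable, in each of the following languages:
\begin{enumerate}
\item the first-order language with the connectives of $\clt$ and only parallel, only toggling, or only sequential quantifiers;
\item the language of $\clp$ extended by any one of the four non-sequential pairs of recurrences;
\item the propositional language of $\clt$ extended by sequential and toggling recurrences.
\end{enumerate}
\end{theorem}

Blind quantifiers bring in classical first-order logic, which is undecidable. So we obtain a full classification.

\begin{fact}
Take the first-order language with the connectives of $\clt$ and any selection of the five sorts of quantifiers, with or without sequential recurrences. Validity is recursively enumerable iff no sorts other than choice and blind are selected. It is decidable iff no sort other than choice is selected.
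\end{fact}

\section{Preliminaries for the soundness and completeness proofs}

Fix a $\clp$-formula $F$. Both a proof of $F$ and the absence of one yield a finite plan for one of the players. This section shows how either player can carry out such a plan.

\subsection{Plans}

A {\bf $\wp$-plan} is a nonempty prefix-closed set $T$ of histories satisfying two conditions.
\begin{itemize}
\item Each open member is declared {\bf acting} or {\bf waiting}. An acting member has exactly one immediate extension in $T$, and it is by a $\wp$-step. The immediate extensions in $T$ of a waiting member are all its extensions by steps of $\wp$'s adversary.
\item The loop of each closed member contains a step of $\wp$'s adversary.
\end{itemize}
The {\bf outcomes of $T$} are the outcomes of its waiting and closed members. A proof of $F$ is thus a $\top$-plan all of whose outcomes are classically valid.

\begin{lemma}\label{dual}
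If $F$ is unprovable, there is a $\bot$-plan none of whose outcomes is classically valid.
\end{lemma}

\begin{proof}
We grow $T$ from the empty history, using only underivable histories. Let $H\in T$ be open. If $H$ is stable then, by (Wait), some extension of $H$ by a $\bot$-step is underivable. Add it and declare $H$ acting. Otherwise declare $H$ waiting and add all its extensions by $\top$-steps. These are underivable by (Act).

Now let $H\in T$ be closed, with outcome $\elz C_S$. Let $H'$ be $H$ without its loop, so that the outcome of $H'$ is $\elz C_\emptyset$. Suppose the loop has only $\bot$-steps. Then $H'$ is acting, hence stable. Since $\elz C_S$ arises from $\elz C_\emptyset$ by replacing positive subformulas by $\top$, the history $H$ is stable too. So (Loop) derives it, a contradiction. Thus the loop contains a $\top$-step.

If the loop has only $\top$-steps, then $H'$ is not stable and the replacements are by $\bot$, so $H$ is not stable. If it has steps of both players, then $H$ is not stable because (Loop) does not derive it.
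\end{proof}

A {\bf walk} through a plan $T$ starts at the empty history and repeatedly extends the current history by a step, staying in $T$. Whenever the history becomes closed, its loop is deleted. This does not change its last state, which we call the current state. A walk is {\bf complete} if it is infinite or ends at a waiting history.

\begin{lemma}\label{limit}
Consider a complete walk through $T$, and let $S$ be the set of repeatable nodes at which it makes infinitely many steps. From some time on, no restart occurs above an $S$-visible node, and the following data of the current state $C$ do not change: the set of $S$-visible nodes, the marks of those of them outside $S$, the statuses of the $S$-visible literals, and the formula $\elz C_S$. This {\bf limit formula} is an outcome of $T$.
\end{lemma}

\begin{proof}
Let $v$ be a node with no proper ancestor in $S$. There are finitely many restarts above $v$. After the last one, the mark of $v$ changes finitely often unless $v\in S$. The status of $v$ can only pass from free to matched to spent. This gives the first assertion.

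If the walk is finite, then $S=\emptyset$ and the limit formula is the outcome of the last history. So let the walk be infinite. Only finitely many steps in a row can avoid the repeatable nodes, so $S\neq\emptyset$. Call a time {\em late} if by then the above data have settled, the steps at repeatable nodes outside $S$ are over, and $S$ fills the first $|S|$ places of the record. All sufficiently large times are late.

Histories have bounded length. Hence all but finitely many steps of the walk are eventually deleted, each in exactly one loop, and all but finitely many deleted loops consist of late steps. At a late time, the member of $S$ that is last in the record stays last until its own next step. So infinitely many steps bring the last member of $S$ to the front. Take a deleted loop of late steps containing such a step, say at $v$.

Just after this step, $v$ precedes all other members of $S$. The loop is a cycle of states, and going around it we return to the state just before the step, where $v$ follows all of them. So the loop has a step at every member of $S$. It has none at other repeatable nodes. The closed history from which it was deleted therefore has the limit formula as its outcome.
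\end{proof}

\subsection{Executing a plan}

An {\bf instance} of a node $v$ is $v$ together with a copy number for each recurrence node properly above it. Every move of a legal run of $F^*$ is made {\em at} a definite instance: it is a choice, a switch, or a move within a general literal. Unfolding the definitions, a run is legal iff it consists of such moves and:
\begin{itemize}
\item the choices or switches at each instance are made by the owner and obey the rule of that operator;
\item moves below an instance of a choice node are made only in a component already chosen;
\item the moves at each instance of a general literal form a legal run of that literal.
\end{itemize}

During a walk, each node has one {\bf current} instance. Its copy number for a recurrence node $u$ is one plus the number of restarts at $u$ since the last restart above $u$, or since the beginning if there was none. Tuples of copy numbers increase lexicographically. Hence {\em the times at which an instance is current form an interval}.

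\medskip\noindent{\bf Procedure} EXECUTE($T$), for a $\wp$-plan $T$. Player $\wp$ walks through $T$ and keeps a {\em value} in $\mathbb N$ for each term in use. Base terms take their values from the valuation. In each round, $\wp$ grants permission and does some {\em background work}, to be specified later, which consists of moves within general literals. It then proceeds according to the current history.
\begin{description}
\item[Case 1: the history is acting.] Perform its step. For a step (a)--(d), make the corresponding choice or switch at the current instance of the node. In (b) the constant played is the value of the mark. A parameter coming into use receives the least constant that is not the value of a term in use.
\item[Case 2: the history is waiting.] An {\bf event} is a choice or switch made by the adversary. It is {\bf pending} if it has not been registered and was made at what is now the current instance of an active node. If there are pending events, {\bf register} the oldest by performing the corresponding step. To register the choice of a constant $c$, use a term in use with value $c$ if $\wp=\bot$ and there is one. Otherwise use the first parameter not in use, and give it the value $c$.
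\end{description}
On noticing an illegal move by the adversary, $\wp$ does nothing more except grant permission in each round. In Section \ref{scomp} we add a second kind of events, registered by steps (e). There too, only finitely many events arise by any given time, and each is registered at most once.

When an instance becomes current, its node has its initial mark. The adversary's moves at that instance are then registered in the order in which they were made. So the step needed in Case 2 is always available. Likewise, the choices and switches made in Case 1 are legal. The use of pending events takes care of moves that the adversary makes ahead of time in inactive components.

\begin{lemma}\label{exec}
Suppose EXECUTE($T$) produces a legal run $\Gamma$ of $F^*$. Then its walk is complete. Let $S$ and the limit formula $E$ be as in Lemma \ref{limit}. Call the eventually $S$-visible nodes {\bf visible}, and identify them with their final instances. Then:
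\begin{enumerate}
\item No event stays pending forever.
\item $\Gamma$ is won by $\top$ iff $E$ is true under the following reading. Terms have their final values. Elementary letters of $F$ are interpreted by $^*$. Whatever stands in $E$ for a visible general literal $L$ is read as the predicate, in the blind variables, ``the moves at $L$ form a $\top$-won run of $L^*$''.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk can stop only at a waiting history with no event pending thereafter. If it does not stop, infinitely many loops are deleted. Each contains a step of the adversary, so infinitely many events are registered. Only finitely many events are at least as old as a given one, and clause 1 follows.

A parameter marking a visible node stays in use, so its value settles. Let $v$ be a visible choice, toggling, sequential or recurrence node. The moves of $\Gamma$ at its final instance correspond exactly to the steps at $v$ made while that instance is current. If $\wp$ owns $v$ this holds by construction, and otherwise by clause 1. So if $v\in S$, its owner switches there infinitely often and loses it. If $v$ is a choice node that stays unmarked, its owner never chooses and loses it. In all other cases, the final instance of the active child of $v$ is the component that determines the winner at $v$. These are the clauses that define $\elz C_S$. Parallel connectives and blind quantifiers combine winners classically, so clause 2 follows by induction on visible nodes, from the leaves up.
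\end{proof}

\section{The soundness of $\clp$}\label{ssound}

The machine executes the proof and plays copycat between matched literals. We first state the standard copycat argument in the form we need. Here $\neg\Theta$ is the run $\Theta$ with the players exchanged.

\begin{lemma}\label{copy}
Let $A,B$ be constant static games with the same legal runs. Suppose that, in each of $A$ and $\neg B$, player $\top$ only copies, in order, the moves that $\bot$ has made in the other. Then $\top$ is not the first to move illegally. Suppose further that every move of $\bot$ is eventually copied, giving runs $\Theta^+$ in $A$ and $\Theta^-$ in $\neg B$. Then, for every constant static game $D$, player $\top$ wins $\Theta^+$ in $D$ or $\Theta^-$ in $\neg D$.
\end{lemma}

\begin{proof}
Copies come after their originals. So, when everything is copied, $\Theta^+$ is a $\top$-delay of $\neg\Theta^-$. If $\top$ loses $\Theta^-$ in $\neg D$, it wins $\neg\Theta^-$ in $D$, and hence $\Theta^+$ by Lemma \ref{static}.

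Suppose $\top$ makes the first illegal move, by symmetry in $A$. Stop the play there and let $\top$ make all outstanding copies. The resulting $\Theta^+$ is $\top$-illegal in $A$, and by Lemma \ref{static} so is $\neg\Theta^-$. Thus $\Theta^-$ is $\bot$-illegal in $\neg B$. But $\Theta^-$ is a legal position followed by moves of $\top$, a contradiction.
\end{proof}

Let $T$ be a proof of $F$. Our EPM follows EXECUTE($T$). Each step (e) {\em couples} the current instances of the two literals for good. The background work of a round is to copy, within every coupled pair, all moves of $\bot$ not yet copied. This machine is obtained effectively from $T$ and does not depend on the interpretation.

Fix an interpretation and a valuation. A literal becomes free again only when its current instance changes, so each instance is coupled at most once. By compatibility and admissibility, the atoms of two coupled instances have the same legal runs. By Lemma \ref{copy}, the machine is not the first to move illegally. We may therefore assume that the run $\Gamma$ is legal. Its limit formula $E$ is an outcome of $T$, and so is classically valid.

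Give the terms of $E$ their final values and interpret the elementary letters of $F$ by $^*$. Any other letter $p$ of $E$ belongs to a pair of literals, with letter $P$ say, that remains matched from some time on. Let $\Theta^+$ and $\Theta^-$ be the runs at the two coupled instances. Define $p(\vec u)$ to mean that $\top$ wins $\Theta^+$ in $P^*(\vec u)$. By Lemma \ref{copy}, $\neg p(\vec u)$ implies that $\top$ wins $\Theta^-$ in $\neg P^*(\vec u)$.

Thus, whenever the expression standing in $E$ for a visible general literal is true, $\top$ wins that literal. For unmatched literals this holds trivially. Now $E$ is true, and it is monotone in those expressions. By Lemma \ref{exec}, $\top$ wins $\Gamma$. This proves clause (a) of Theorem \ref{main}.

\section{The completeness of $\clp$}\label{scomp}

{\bf Idea.} The environment executes the plan of Lemma \ref{dual}. General letters are interpreted so that the machine can tie an instance to at most one other instance, and so that the environment sees when it does. A play may involve infinitely many instances. Only boundedly many are current at once, however, so finitely many labels suffice to keep them apart.

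\subsection{The counterstrategy}

Let $F$ be unprovable and let $T$ be given by Lemma \ref{dual}. Let $m\geq2$ be at least the number of general literal nodes. Each general letter $P$ will be interpreted as the molecule
\[\bigl(\check P^1_1(\vec u)\sqcup\ldots\sqcup\check P^1_m(\vec u)\bigr)\sqcap\ldots\sqcap\bigl(\check P^m_1(\vec u)\sqcup\ldots\sqcup\check P^m_m(\vec u)\bigr),\]
where the $\check P^a_b$ are new elementary letters. The legal positions of $F^*$ are now fixed and decidable, however the elementary letters are interpreted.

At an instance of a general literal, a first index $a$ is chosen and then a second index $b$. Once both are chosen, $(a,b)$ is the {\bf label} of the instance. Player $\bot$ chooses the first index in positive literals and the second in negative ones.

The EPM $\mathcal C$ plays as $\bot$ and follows EXECUTE($T$). Its background work is to go through the current instances of the active general literals, one at a time. Where it is $\bot$'s turn to choose the first (or second) index, $\mathcal C$ takes the least one that is not the first (or second) index of any other current instance. This is possible by the choice of $m$.

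Two instances with the same letter and opposite signs are {\bf twins} if at some moment both are current and have the same label. A pair of twins counts as an event, arising at the first such moment. This event is pending while both instances are current and their nodes are active, free and compatible. It is registered by matching them. All steps (e) of the walk arise in this way.

\begin{lemma}\label{twins}
1. In two simultaneously current instances of the same sign, the indices chosen by $\bot$ differ.

2. An instance has at most one twin.

3. In a legal play, two compatible visible twins are, from some time on, matched with each other.
\end{lemma}

\begin{proof}
1. When the later of the two choices was made, the other instance was current too, by the interval property. So its index was avoided.

2. Suppose $I$ and $J$ are twins at time $t$, and $I$ and $J'\neq J$ are twins at time $t'\geq t$. Let $s\leq t'$ be the time of $\bot$'s choice in $J'$. If $s\leq t$, then $J$ and $J'$ are both current at $t$, contrary to clause 1. If $s>t$, then $I$ is current and labeled at $s$, so $\bot$ avoided its index. Then $I$ and $J'$ have different labels, a contradiction.

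3. By clause 2, neither instance is ever matched with a third. If they were never matched with each other, both would stay free, and their event would be pending forever. This contradicts Lemma \ref{exec}. Once matched they stay so, since both remain current.
\end{proof}

\subsection{The interpretation}

List all HPMs as $\mathcal N_1,\mathcal N_2,\ldots$, and fix a variable $z$ not occurring in $F$. Let the valuation $e_c$ send $z$ to $c$, the free variables of $F$ to fixed distinct constants not occurring in $F$, and all other variables to $1$. By {\em play $c$} we mean the play of $\mathcal N_c$ against $\mathcal C$ on $e_c$. It can be simulated effectively from $c$. By the rules of EXECUTE, distinct terms in use always have distinct values in it.

Suppose play $c$ is legal. Let $S_c$ and $E$ be its set and limit formula from Lemma \ref{limit}. We construct a structure $M_c$ on $\mathbb N$ in which $\top$ loses this play.

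Every satisfiable first-order sentence without equality has a model on $\mathbb N$ whose relations are $\Delta_2$ \cite[\S72, Theorem 35]{Kleene}. Fix such a countermodel for each of the finitely many outcomes of $T$, and let $M$ be the one for $E$. Let $g:\mathbb N\to\mathbb N$ send the final value of each base term and parameter of $E$ to the denotation of that term in $M$, and send the $n$th remaining number to $n$. This is well defined because the values are distinct. For the letters of $E$, let $p(\vec u)$ hold in $M_c$ iff $p(g(\vec u))$ holds in $M$. Since $g$ is onto and there is no equality, $E$ is false in $M_c$ at the final values. The remaining elementary letters of $F$ are made false.

To interpret $\check P^a_b$, consider the visible literals with letter $P$ and label $(a,b)$. By Lemma \ref{twins}, there is at most one of each sign.
\begin{itemize}
\item If there are two and they are compatible, they end up matched with each other. Interpret $\check P^a_b$ in the same way as the letter of that pair.
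\item If there are two incompatible ones, $P(\vec t\,)$ and $\neg P(\vec s\,)$, take the least $i$ such that $t_i$ and $s_i$ are distinct and not blind. Let $\check P^a_b(\vec u)$ hold iff $u_i$ is the value of $s_i$.
\item If there is only a negative one, make $\check P^a_b$ always true. In the remaining cases make it always false.
\end{itemize}
In the first case, each of the two literals is won by $\top$ exactly when its counterpart in $E$ is true. In the other cases the literals are lost, for all values of the blind variables. A visible general literal without a label is lost as well, since $\mathcal C$ makes all its due choices there. By monotonicity and Lemma \ref{exec}, $\top$ loses play $c$ in $M_c$.

If play $c$ is illegal, the offender is $\top$, which then loses in any structure $M_c$. Now interpret each elementary letter $p$, including the $\check P^a_b$, as the predicate ``$p(\vec u)$ holds in $M_z$''. Every $\mathcal N_c$ loses $F^*$ on $e_c$, so $F^*$ is not computable.

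It remains to bound the complexity. For a set $U$ of repeatable nodes, let $\xi_U(c,t)$ be the following finite data after round $t$ of play $c$:
\begin{itemize}
\item the formula $\elz C_U$, where $C$ is the current state;
\item the $U$-visible general literals, with their arguments, statuses and indices chosen so far;
\item the values of the base terms and parameters occurring in the above.
\end{itemize}
The function $\xi_U$ is computable. By Lemma \ref{limit}, $\xi_{S_c}(c,t)$ is eventually constant, and $M_c$ was constructed from its limit $\xi$ alone. Write $M(\xi)$ for the result of that construction, taking empty relations if the construction does not apply to $\xi$. An illegal play freezes, so for it we put $S_c=\emptyset$ and may again take $M_c=M(\xi)$.

Only finitely many fixed $\Delta_2$ models are involved, so ``$M(\xi)\models p(\vec u)$'' is a $\Delta_2$ relation of $\xi$ and $\vec u$. At $z=c$, the predicate $p^*(\vec u)$ is equivalent to the finite disjunction
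\[\bigvee_U\Bigl(S_c=U\ \wedge\ \exists\xi\,\exists t\,\bigl(\forall t'{\geq}t\ \xi_U(c,t')=\xi\ \wedge\ M(\xi)\models p(\vec u)\bigr)\Bigr).\]
Each statement $v\in S_c$ is $\Pi_2$, so the first conjunct is in $\mathcal B(\Sigma_2)$. The second conjunct is $\Sigma_2$. This completes the proof of Theorem \ref{main}.

\section{The maximality of $\clp$}\label{smax}

We now prove Theorem \ref{max}. A {\em structure} assigns relations on $\mathbb N$ to the elementary letters, with constants denoting themselves. Call a closed formula without general letters {\bf refutable} if $\bot$ has a strategy, making only legal moves, such that every resulting legal run is lost by $\top$ in some structure. A refutable formula is not valid. Indeed, play this strategy against $\mathcal N_c$ on $e_c$, choose a structure $M_c$ in which the run is lost, and define $^*$ from the $M_c$ as in Section \ref{scomp}.

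Let $K$ be a deterministic two-counter machine with instructions $1,\ldots,h$, where $h$ means halting. Counters range over $\mathbb N$, with $1$ playing the role of zero. A configuration $(i,a,b)$ lists the instruction and the two counters. We assume that the first two configurations are $(1,1,1)$ and $(2,1,1)$. Non-halting of such machines is $\Pi_1$-complete \cite{Minsky}. In each language we shall effectively construct a formula that is {\em uniformly valid if $K$ does not halt, and not valid if it does}.

We describe $K$ by {\bf transitions} $(\vec t,\vec t\,',\sigma)$ in the variables $u,u',w$. The elementary letter $s$ stands for the successor relation.
\begin{itemize}
\item An instruction $i$ that increments the first counter and goes to $j$ gives $\bigl((i,u,w),(j,u',w),s(u,u')\bigr)$.
\item An instruction $i$ that goes to $j$ if the first counter is zero, and otherwise decrements it and goes to $l$, gives $\bigl((i,1,w),(j,1,w),\top\bigr)$ and $\bigl((i,u',w),(l,u,w),s(u,u')\bigr)$.
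\end{itemize}
The second counter is treated symmetrically.

\subsection{Parallel and toggling quantifiers}

Let $\varphi$ be the conjunction of $q(1,1,1,1)$, of $\forall x\exists y\,s(x,y)$, and of the universal closures of $\neg q(x,h,u,w)$ and of
\[q(x,\vec t\,)\wedge s(x,x')\wedge\sigma\to q(x',\vec t\,')\]
for all transitions. If $K$ does not halt, $\varphi$ has a decidable model $M$: let $s$ be the successor relation, and let $q(n,\vec c\,)$ say that $\vec c$ is the $n$th configuration. Conversely, in any model choose $d_1=1,d_2,\ldots$ with $s(d_n,d_{n+1})$. By induction, $q(d_n,i,d_a,d_b)$ holds for the $n$th configuration $(i,a,b)$. So $\varphi$ has no model if $K$ halts.

Write $\varphi$ as $\forall\vec x\exists y\,\psi$, with $\psi$ quantifier-free and in negation normal form. Replace the $i$th literal occurrence of $\psi$ by an atom with the same terms and a new letter, $r_i^+$ or $r_i^-$ according to its sign. Call the resulting positive formula $\psi'$. For $p\in\{q,s\}$, let $J_p$ be the set of those $i$ whose literal has the letter $p$. Let $\mathsf A,\mathsf E,\&$ be the two quantifiers and the conjunction of the sort considered, parallel or toggling. Put
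\begin{gather*}
W_i=\mathsf E\vec u\,\bigl(\neg r_i^+(\vec u)\sqcup\neg r_i^-(\vec u)\bigr),\qquad
G_p=\mathsf A\vec u\,\Bigl(\bigwedge_{i\in J_p}r_i^+(\vec u)\vee\bigwedge_{i\in J_p}r_i^-(\vec u)\Bigr),\\
G=(\mathsf A\vec x\,\mathsf Ey\,\psi')\mathbin{\&}G_q\mathbin{\&}G_s,\qquad F=\bigvee_iW_i\vee G.
\end{gather*}
We call the components of $W_i$, one for each tuple $\vec u$, its cells. For a legal run $\Gamma$, let $M_\Gamma$ make true exactly the atoms whose negations $\top$ has chosen in cells. In $M_\Gamma$ every $W_i$ is lost.

If $K$ halts, then $G$, read classically, is false in $M_\Gamma$. Otherwise, define $p(\vec u)$ as $\bigwedge_{i\in J_p}r_i^+(\vec u)$. Since $r_i^+$ and $r_i^-$ are disjoint, $G_p$ shows that $r_i^+$ is $p$ and $r_i^-$ is its complement, for each $i\in J_p$. This would give a model of $\varphi$.

{\em The parallel case.} If $K$ halts, $\bot$ therefore refutes $F$ by not moving. If $K$ does not halt, $\top$ makes in every cell the choice dictated by $M$. In a structure where all $W_i$ are lost, all the atoms so selected are true, and hence so is the positive formula $G$.

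{\em The toggling case.} A {\em demand} is a conjunct of $G$ together with values for its universal variables. Player $\bot$ can activate any demand by finitely many switches.

Suppose $K$ does not halt. For each newly active demand, $\top$ computes a witness $y$ in $M$, if one is required, and switches to it. In each $W_i$ it activates the cell mentioned by the demand, if any, and makes there the choice dictated by $M$ unless it has already done so. If the active demand never settles, $\top$ wins $G$. Otherwise $\top$ eventually stops moving, and in every structure it wins some $W_i$ or the final demand.

Suppose $K$ halts. Player $\bot$ goes through a list of all demands. It keeps each one active until that demand is classically true in $M_\Phi$, where $\Phi$ is the current position. Demands are existential and positive, so a demand is true in $M_\Gamma$ iff it is true in all late $M_\Phi$. Hence $\bot$ stops forever at a demand false in $M_\Gamma$. In that structure $\top$ loses both $G$ and all $W_i$. So $F$ is refutable.

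\subsection{Two registers}\label{sreg}

The remaining formulas all have the form $X_0\vee X_1\vee\Store\vee\Test$, where
\[X_0=I\sqc\rec s(V_0\sqcap V_2),\qquad X_1=\rec s(V_1\sqcap V_3).\]
We call $X_0,X_1$ {\bf registers}. Their {\bf pages} are $I$ and the copies under $\rec s$. Each register has one active page, and a page once left is never active again. A page has {\bf phase} $\mu\in\mathbb Z_4$ once $\bot$ has chosen $V_\mu$ in it, and $I$ has phase $0$. When both active pages have phases, these are $\mu$ and $\mu+1$ for a unique $\mu$. The two pages are then called the {\bf source} and the {\bf target}, respectively. Let $\star=(h+1,1,1)$, and add the {\em dummy} transition $(\star,(u,u',w),\top)$, which leads from $\star$ to every triple.

{\em The machine's schedule, when $K$ does not halt.} The machine assigns {\bf entries} to pages. The entry of $I$ is $(1,1,1)$. Suppose an active page has a phase but no entry. If it is the target, and the source already has an entry other than $\star$, it receives the configuration following that entry. Otherwise it receives $\star$. Thus, whenever both active pages have entries, a transition leads from the entry of the source to that of the target.

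If a register changes its page infinitely often, or its last page gets no phase, then $\top$ wins that register. So we may always assume that both registers have final pages with entries. We must then show that $\top$ wins $\Test$ under any interpretation for which it loses $X_0$, $X_1$ and $\Store$.

{\em The environment's schedule, when $K$ halts.} At the start of stage $n\geq1$, an active page of phase $n-1$ (mod $4$) {\em holds} the $n$th configuration. The meaning of ``holds'' is specified in each case, and $I$ holds $(1,1,1)$ by convention. The environment opens a fresh page in the other register and gives it phase $n$. It then waits for a condition guaranteeing that this page holds the next configuration. Since $K$ halts, some stage lasts forever. We must find a structure in which the resulting run is lost by $\top$.

\subsection{Non-sequential recurrences}

Let $?$ be any of $\corec p,\corec t,\corec b,\corec{tb}$. With ternary elementary letters $r_\mu$, put
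\begin{gather*}
I=\neg r_0(1,1,1),\qquad V_\mu={\sqcup}\vec x\,\neg r_\mu(\vec x),\qquad \Store={?}\,{\sqcup}x\,{\sqcap}y\,\neg s(x,y),\\
\Test=\exists u\exists u'\exists w\bigvee_{\mu,\,(\vec t,\vec t\,',\sigma)}\bigl(r_\mu(\vec t\,)\wedge r_{\mu+1}(\vec t\,')\wedge\sigma\bigr).
\end{gather*}
In a session of $\Store$, that is, a copy or a thread, $\top$ asks a question $x$ and $\bot$ gives an answer $y$. In the branching cases, $\top$ obtains new sessions by splitting a thread that it keeps free of questions.

Suppose $K$ does not halt. The machine builds names $\nu(1)=1,\nu(2),\ldots$ as it needs them. To get $\nu(n+1)$, it asks $\nu(n)$ in a new session, activates that session in the toggling cases, and waits for the answer. If none comes, it wins $\Store$. It writes an entry $(i,a,b)$ by choosing $(i,\nu(a),\nu(b))$ in the page. For each new pair of active entries, in the toggling cases, it activates the session witnessing the atom $\sigma$ of the transition between them, if there is such an atom. If $X_0$, $X_1$ and $\Store$ are lost, all three conjuncts of the corresponding instance of a disjunct of $\Test$ are true.

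Suppose $K$ halts. The environment answers each question, at the address where it was asked, by a constant greater than $1$ and new to the play. Give $1$ the height $1$, and give the answer to a question of height $n$ the height $n+1$. No constant is an answer twice, so a constant has at most one height. A page holds $(i,a,b)$ if the triple chosen in it is $(i,c,d)$, where $c$ and $d$ have heights $a$ and $b$.

In a position $\Phi$, let $M_\Phi$ make true exactly the atoms $s(x,y)$ for the question-answer pairs so far, and the atoms whose negations the two active pages have been brought down to. A stage ends when $\Test$ is true in $M_\Phi$. A true disjunct must then lead from the triple of the source to that of the target, by a transition other than the dummy one. An increment raises the height by one. A successful zero test requires the constant $1$. A decrement passes from an answer to its unique question. So the target holds the next configuration.

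During the last stage the structures $M_\Phi$ increase. $\Test$ is existential and positive, so it is false in their union. In that union $X_0$, $X_1$ and all sessions of $\Store$ are lost too. So the formula is refutable, which proves clause 2 of Theorem \ref{max}.

\subsection{Sequential quantifiers}

Sequential recurrences are vacuous sequential quantifiers, so the registers are available. Define
\begin{gather*}
\Eq(x,y)=\neg p(x)\vee p(y),\qquad
\Less(x,y)=\Bigl({\sqd}v\bigl(\neg p(v)\sqcup\neg q(v)\bigr)\Bigr)\vee\bigl(p(x)\sqc q(y)\bigr),\\
\Succ(x,y)=\Less(x,y)\sqcap{\sqc}v\bigl(\Less(v,x)\sqcup\Eq(v,x)\sqcup\Eq(v,y)\sqcup\Less(y,v)\bigr).
\end{gather*}

\begin{lemma}\label{succ}
If $b=a+1$, then $\top$ has a strategy, effective in $a$, that wins $\Succ(a,b)$ in all structures. Otherwise $\Succ(a,b)$ is refutable.
\end{lemma}

\begin{proof}
The corresponding statement for $\Eq$ and $a=b$ is clear. Consider $\Less(a,b)$. If $a<b$, then $\top$ switches up to $v=a$ and chooses $\neg p(a)$. Should $\bot$ switch, $\top$ goes on to $v=b$ and chooses $\neg q(b)$. If $a\geq b$, then $\bot$ switches as soon as it sees $v=a$ active with $\neg p(a)$ chosen. If this never happens, the right disjunct ends as $p(a)$ and the left does not end as $\neg p(a)$. If it happens, the right ends as $q(b)$ and the left cannot end as $\neg q(b)$. Either way, some structure falsifies both.

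If $b=a+1$, then $a<b$, and for each active $v$ player $\top$ can choose a correct comparison and win it. If $b\leq a$, then $\bot$ chooses and refutes $\Less(a,b)$. If $b>a+1$, it chooses the right conjunct and switches up to $v=a+1$, where all four comparisons are refutable.
\end{proof}

We also need a substitute for ${\sqcup}\vec x$, since a value selected by ${\sqd}\vec x$ can later be increased. Put
\begin{gather*}
V_\mu=\Bigl({\sqd}\vec x\bigl(\neg r^0_\mu(\vec x)\sqcap\neg r^1_\mu(\vec x)\bigr)\Bigr)\vee(\neg k^0_\mu\sqcup\neg k^1_\mu),\qquad
R_\mu(\vec x)=\bigl(r^0_\mu(\vec x)\wedge k^0_\mu\bigr)\vee\bigl(r^1_\mu(\vec x)\wedge k^1_\mu\bigr),\\
I=\neg R_0(1,1,1),\qquad \Store=\bot,\qquad
\Test=\corec s\,{\sqd}u\,{\sqd}u'\,{\sqd}w\bigsqcup_{\mu,\,(\vec t,\vec t\,',\sigma)}\bigl(R_\mu(\vec t\,)\wedge R_{\mu+1}(\vec t\,')\wedge\sigma'\bigr),
\end{gather*}
where $\sigma'$ is $\sigma$ with $\Succ$ in place of $s$.

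Suppose $K$ does not halt. To write an entry $\vec c$, the machine switches to the component $\vec c$. Once $\bot$ chooses $\neg r^j_\mu(\vec c\,)$ there, it chooses $\neg k^j_\mu$. If the page is lost, $R_\mu(\vec c\,)$ is true. For each new pair of active entries, the machine restarts $\Test$, selects the values and the disjunct of the transition between them, and plays $\sigma'$ by Lemma \ref{succ}. If both registers are lost, this wins $\Test$.

Suppose $K$ halts. In an active page, $\bot$ makes its choice in each component $\vec x$ that it finds active. It takes superscript $0$ as long as $\top$ has not chosen any $\neg k^j_\mu$, and superscript $1-j$ afterwards. The page holds the triple that is active when $\bot$ first sees $\neg k^j_\mu$ chosen. A stage ends if the target holds the next configuration. Also, wherever in $\Test$ the machine chooses a disjunct containing $\Succ(a,b)$ with $b\neq a+1$, the environment plays the refuting strategy there.

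Consider the final pages. Among the atoms with letters $r^j_\mu,k^j_\mu$, make true just those whose negations the two disjuncts of these pages end as. For the page $I$, make $r^0_0(1,1,1)$ and $k^0_0$ true. Both registers are then lost. Active triples increase lexicographically, so if $\top$ leaves the triple that a page holds, any later component it settles on gets superscript $1-j$. Hence $R_\mu(\vec d\,)$ is true only if a final page of phase $\mu$ holds $\vec d$.

If $\Test$ does not settle on a chosen disjunct, it is lost. Suppose it settles on one whose first two conjuncts are true. The source holds a configuration of $K$, and the target does not hold its successor. So the third conjunct must be $\Succ(a,b)$ with $b\neq a+1$, and it is lost for suitable $p$ and $q$. The formula is refutable, and clause 1 of Theorem \ref{max} is proven.

\subsection{The propositional case}

Without constants, we represent a counter by a chain of copies tied together through general atoms. For $\ell\in\{0,1,2\}$, a counter $j\in\{1,2\}$ and a parity $\epsilon\in\{0,1\}$, take a general atom $P_{\ell j\epsilon}$. All other atoms below are elementary. Call $\neg P_{\ell j\epsilon}$ a {\bf socket} and $\Pi_{\ell j\epsilon}=P_{\ell j\epsilon}\wedge\neg a_{\ell j\epsilon}$ a {\bf plug}. Put
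\[\Store=\bigvee_{j,\epsilon}\corec t\bigl(\corec s\neg P_{0j\epsilon}\vee\corec s\neg P_{1j\epsilon}\vee\neg P_{2j\epsilon}\vee(\Pi_{2,j,1-\epsilon}\sqcup\neg o_{j\epsilon})\bigr).\]
Its four disjuncts are the {\bf tables} $(j,\epsilon)$, and the copies under $\corec t$ are their {\bf cells}. The {\bf type} of a triple $(i,a,b)$ with $i\leq h+1$ is $(i,a\bmod2,b\bmod2)$. For a type $\tau=(i,\epsilon_1,\epsilon_2)$ and $\ell=\mu\bmod2$, put
\[I=\neg k,\qquad V_\mu=\bigsqcup_\tau\bigl(\neg k_{\mu\tau}\vee\Pi_{\ell1\epsilon_1}\vee\Pi_{\ell2\epsilon_2}\bigr),\qquad R_{\mu\tau}=k_{\mu\tau}\wedge a_{\ell1\epsilon_1}\wedge a_{\ell2\epsilon_2}.\]
$\Test$ is the $\vee$-disjunction of the following formulas.
\begin{enumerate}
\item[(i)] $k\wedge R_{1,(2,1,1)}\wedge o_{11}\wedge o_{21}$.
\item[(ii)] $k_{3\star}\wedge k$, and $k_{\mu\star}\wedge k_{\mu+1,\tau}$ for all $\mu,\tau$.
\item[(iii)] $R_{\mu\tau}\wedge R_{\mu+1,\tau'}\wedge\delta$, for all $\mu$, whenever a non-dummy transition acting on counter $j$ takes some configuration of type $\tau$ to one of type $\tau'$. For a successful zero test, $\delta=o_{j1}$. For an increment or decrement, $\delta=a_{2j\epsilon}$, where $\epsilon$ is the parity of the smaller of the two values of that counter.
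\end{enumerate}

Suppose $K$ does not halt. The machine represents the value $n$ of counter $j$ by the $n$th cell of table $(j,n\bmod2)$. In the cell for $1$ it chooses $\neg o_{j1}$. In the cell for $n+1$ it chooses the plug, and plays copycat between its general atom and the socket $\neg P_{2,j,n\bmod2}$ of the cell for $n$.

To write an entry in register $X_\ell$, the machine chooses the type of the entry. For each counter, it then restarts $\corec s\neg P_{\ell j\epsilon}$ in the cell for the value of that counter, and plays copycat between the new socket and the corresponding plug of the page. For each new pair of active entries whose source is not $\star$, it activates the cells for their counter values. The two values of a counter differ by at most one, so no table is asked for two cells.

By Lemma \ref{copy}, if a plug $\Pi_{\ell j\epsilon}$ and its copycat partner are both lost, then $a_{\ell j\epsilon}$ is true. Hence, if $X_0$, $X_1$ and $\Store$ are lost, some disjunct of $\Test$ is true. It is (i) if the final source is $I$, one of (ii) if the entry of the source is $\star$, and one of (iii) otherwise.

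Suppose $K$ halts. Substitute ${\sqcap}x\,{\sqcup}y\,\check P(x,y)$ for each general atom $P$, where $\check P$ is a new elementary letter. It suffices to refute the resulting formula. The environment makes every choice due from it in these subgames, always with a constant new to the play. A plug and a socket with the same atom are {\bf linked} if the same pair $(x,y)$ has been chosen in both. Distinct plugs have distinct $x$, and distinct sockets have distinct $y$. So links are one-to-one, and they are permanent.

A cell has height $1$ if $\neg o_{j\epsilon}$ is chosen in it. It has height $n+1$ if its plug is linked to a socket in a cell of height $n$. A cell has at most one height. A page holds $(i,a,b)$ if the type of this triple is chosen in it, and its two plugs are linked to sockets in cells of heights $a$ and $b$.

In a position, call an occurrence {\em active} if it is reached from the root through chosen and active components. Each general atom has at most one active plug and one active socket. An atom $k$, $k_{\mu\tau}$ or $o_{j\epsilon}$ is {\bf established} if its negation is active. An atom $a_{\ell j\epsilon}$ is established if $P_{\ell j\epsilon}$ has an active plug linked to its active socket. A stage ends when the established atoms make $\Test$ true.

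At that moment the target holds the next configuration. Indeed, (ii) cannot be true, since the source does not have type $\star$. At stage 1 only (i) can be true, and it links the target to two cells of height $1$. At later stages only (iii) can be true, and then both pages are linked to active cells. A counter whose parity is unchanged therefore has the same cell for both pages. The atom $o_{j1}$ certifies height $1$. The atom $a_{2j\epsilon}$ certifies that the plug of the active cell of table $(j,1-\epsilon)$ is linked to the active cell of table $(j,\epsilon)$. For an increment, this makes the height of the target's cell one greater than that of the source's. For a decrement, it shows that the source's cell has height greater than $1$, and by uniqueness of links the target's cell has height one less.

Now consider the stage that lasts forever. Call an occurrence {\em final} if it is eventually always active and lies below no instance switched infinitely often. Make true those atoms $k$, $k_{\mu\tau}$, $o_{j\epsilon}$ whose negations are final. For each linked pair of a final plug and a final socket, make $a_{\ell j\epsilon}$ and $\check P_{\ell j\epsilon}$ true. Make all other nullary atoms false. For any other general atom, its final plug and socket, if present, either lack a choice by $\top$ or carry different pairs. So $\check P$ can be chosen to make both lost.

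In this structure $X_0$, $X_1$ and $\Store$ are lost. The true nullary atoms are all established at every late time, so the positive formula $\Test$ is false. This completes the proof of Theorem \ref{max}.

\appendix
\section{Proof of Theorem \ref{sharp}}\label{app}

Choose $k$ such that $N=nk$ satisfies $N+1<2^k$. Let $D$ be the $\tgd$-disjunction of the $2^k$ conjunctions $\pm p_1\wedge\ldots\wedge\pm p_k$, and let $F$ be the $\vee$-disjunction of $N+1$ copies of $D$.

There are no $\bot$-steps for $F$, so (Loop) never applies. The outcome of an open history is a disjunction of $N+1<2^k$ of those conjunctions, so (Wait) never applies either. Thus $F$ is unprovable and, by Theorem \ref{main}, invalid.

Suppose each $p_i^*$ is a Boolean combination of at most $n$ finitary $\Sigma_2$ predicates. Then all $p_i^*$ are Boolean combinations of predicates $A_l=\exists x\forall y\,B_l(x,y)$ for $1\leq l\leq N$, where the $B_l$ are decidable given the valuation. Number the copies of $D$ by $j=0,\ldots,N$. The machine works in all copies in parallel.

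In copy $j$, it runs through a list of all pairs consisting of a set $J\subseteq\{1,\ldots,N\}$ of size $j$ and numbers $(x_l)_{l\in J}$. For the current pair, it switches to the conjunction that would be true if exactly the $A_l$ with $l\in J$ were true. It then searches for $l\in J$ and $y$ with $\neg B_l(x_l,y)$, and passes to the next pair if it finds them.

Let $j$ be the actual number of true $A_l$. In copy $j$, some pair is never refuted, so the machine stops switching there. At the pair where it stops, all $A_l$ with $l\in J$ are true. Since $|J|=j$, these are exactly the true ones. So the machine wins that copy, and hence $F^*$.\qed

\end{document}
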